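\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\LARGE A short proof of the structure theorem\\[1mm] for stable CMC hypersurfaces in slabs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace{2mm}
Souam proved that a stable constant mean curvature hypersurface with free boundary in $M\times[0,l]$ is a cylinder or a local vertical graph. In the second case, if its boundary components are embedded, it is a global graph when $M$ is simply connected, and it is rotational when $M$ is $\R^n$, $\Hy^n$ or a hemisphere. We give a shorter proof. The dichotomy comes from one smooth test function, and the global graph is obtained with no analysis of curvature at the boundary. We also give direct proofs of his stability criterion for cylinders and of his bound on the width of the slab. The latter is improved and extended to all dimensions: if $M$ has dimension $n$ and Ricci curvature at least $\kappa>0$, a stable hypersurface can join the two sides of the slab only when $l\le\frac{\pi}{2}\sqrt{(n+3)/\kappa}$.

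\medskip
\noindent{\bf Keywords}\hspace{2mm} constant mean curvature, free boundary, stability, product spaces.

\medskip
\noindent{\bf Mathematics Subject Classification (2020)}\hspace{2mm} 53A10, 53C42, 49Q10.}
\end{quote}

\section{Introduction}

Let $\mathcal B$ be a smooth domain in a Riemannian manifold. A hypersurface of $\mathcal B$ whose boundary may slide on $\partial\mathcal B$ is critical for area at fixed volume exactly when it has constant mean curvature (CMC) and is orthogonal to $\partial \mathcal B$. One then speaks of a CMC hypersurface with free boundary, and calls it stable if the constrained second variation is nonnegative. Smooth solutions of the isoperimetric problem in $\mathcal B$ are examples. For convex domains and balls, see \cite{RV,WX}.

Here $\mathcal B$ is a slab $M\times[0,l]$. For $M=\R^n$, stable hypersurfaces of revolution were investigated in \cite{At,V,PR}, and general immersions by Ainouz and Souam \cite{AS}. Souam \cite[Theorem 3.5]{S} extended the result of \cite{AS} to a structure theorem valid for every $M$. Our purpose is to give a simpler proof of that theorem in its full generality (Theorem \ref{thm:main}).

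Its first assertion concerns the sign of the vertical component $v$ of the unit normal. In \cite{S}, the positive and negative parts of $v$ are recombined into a test function, which is then shown to be smooth. Two cases are excluded separately, one of them by reflecting the hypersurface, and the maximum principle concludes. We test instead with $v-c\varphi$, where $\varphi$ is the first Dirichlet eigenfunction of the stability operator. After one application of unique continuation, this identifies $v$ with a multiple of $\varphi$. The mechanism is the familiar one behind strict inequalities between Neumann and Dirichlet eigenvalues, as in Filonov \cite{Fi}. An analogous monotonicity theorem for phase transitions in a cylinder is due to Gurtin and Matano \cite{GM}.

The second assertion is that the vertical projection is injective. This projection degenerates along the boundary, and in \cite{AS,S} its behaviour there is determined by a second order expansion and Hopf's lemma. We observe that this analysis is unnecessary: once a thin collar is removed, the question is purely topological. We keep the capping and covering argument of \cite{AS,S}; compare also the injectivity theorem of Meisters and Olech \cite{MO}. For the last assertion, rotational symmetry, we use Alexandrov reflection \cite{Al}, as does \cite{S}, which refers to Wente \cite{W} for this step. We write the argument out for the three geometries at once.

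Two other results of \cite{S} also have direct proofs, and the main argument needs only the trivial part of the first. The criterion for stability of cylinders (Theorem \ref{thm:cyl}), derived there from Koiso's criterion \cite{Ko}, follows by averaging in the vertical direction. In Section \ref{sec:width} we bound the width of the slab when $\Ric_M\ge\kappa>0$ (Theorem \ref{thm:width}). For $n=2$ this lowers the bound $4\pi/\sqrt{3\kappa}$ of \cite[Theorem 3.7]{S} to $\sqrt5\,\pi/(2\sqrt\kappa)$, without using Rosenberg's distance estimate \cite{Ro}. The results of \cite{S} on warped products and closed surfaces are not discussed here.

\section{Preliminaries}

Throughout, $M$ is a connected oriented Riemannian manifold without boundary, of dimension $n\ge2$, and $\Sp^n_+$ is an open hemisphere. The manifold $\Sigma$ is compact, connected, oriented and $n$-dimensional, with nonempty boundary. A \emph{free boundary CMC immersion} is a smooth immersion
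\[
\psi=(F,t):\Sigma\longrightarrow M\times[0,l]
\]
of constant mean curvature $H$ which meets the slices $M\times\{0,l\}$ exactly along $\partial\Sigma$, and does so orthogonally (cf.\ \cite{AS}).

Let $N$ be a unit normal and $\sigma$ the second fundamental form. The stability operator and the index form are
\[
L=\Delta+|\sigma|^2+\Ric(N),\qquad
\I(f,g)=\int_\Sigma \langle\nabla f,\nabla g\rangle-\big(|\sigma|^2+\Ric(N)\big)fg .
\]
Stability means that $\I$ is nonnegative on $\F=\{f\in H^1(\Sigma):\int_\Sigma f=0\}$. The same definitions apply to closed two-sided CMC hypersurfaces of $M$. Eigenvalues are those of $-L$.

Put $v=\langle N,\partial_t\rangle$. The projection $F$ is a local diffeomorphism wherever $v\neq0$. The normal component of a Killing field is annihilated by $L$ \cite{BCE}, so this and orthogonality give
\begin{equation}\label{eq:v}
Lv=0\ \text{ on }\Sigma,\qquad v=0\ \text{ on }\partial\Sigma .
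\end{equation}

We shall use the following classical facts.

\begin{enumerate}
\item[(A)] The lowest Dirichlet eigenvalue of $L$ is simple and has an eigenfunction which is positive in $\inte\Sigma$ \cite[Chapter 8]{GT}.

\item[(B)] On a connected Riemannian manifold, a weak solution of $\Delta u+Vu=0$, with $V$ smooth, is zero if it vanishes on a nonempty open set (interior regularity and Aronszajn's theorem \cite{Ar}).

\item[(C)] Embeddings of a compact manifold form a $C^1$-open set. A compact connected embedded hypersurface without boundary in a simply connected manifold divides it into two closed regions, of which it is the common boundary \cite[Chapters 2 and 4]{Hi}.

\item[(D)] Suppose two hypersurfaces are tangent at a point, have the same constant mean curvature with respect to the same normal there, and one lies locally on one side of the other. Then they coincide near that point. This also holds at a common boundary point where the boundaries and their inward conormals agree to first order \cite[Lemma 3.4, Theorem 3.5]{GT}. In a real analytic ambient space, $C^2$ CMC hypersurfaces are analytic \cite{Mo}.
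\end{enumerate}

\section{The structure of stable hypersurfaces in a slab of $M\times\R$}

We begin with cylinders, for which the following is \cite[Theorem 3.3]{S}.

\begin{theorem}\label{thm:cyl}
Let $\Gamma$ be a closed two-sided CMC hypersurface immersed in $M$, and $\lambda_1(\Gamma)$ the first eigenvalue of its stability operator. Then $\Gamma\times[0,l]$ is stable if and only if $\Gamma$ is stable and $\lambda_1(\Gamma)+\pi^2/l^2\ge0$.
\end{theorem}

\begin{proof}
Write $f=f_0+f_1$, where $f_0$ is the average of $f$ over vertical segments. Then $f\in\F$ if and only if $\int_\Gamma f_0=0$. The coefficients of $\I$ do not depend on $t$, so
\[
\I(f,f)=l\,\I_\Gamma(f_0,f_0)+\I(f_1,f_1),
\]
where $\I_\Gamma$ is the index form of $\Gamma$. Wirtinger's inequality on each segment gives $\I(f_1,f_1)\ge(\lambda_1(\Gamma)+\pi^2/l^2)\int f_1^2$. Equality holds when $f_1$ is $\cos(\pi t/l)$ times a first eigenfunction of $\Gamma$. As $f_0$ and $f_1$ can be chosen independently, the result follows.
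\end{proof}

We come to the main result.

\begin{theorem}[Souam]\label{thm:main}
Let $\psi:\Sigma\to M\times[0,l]$ be a stable free boundary CMC immersion. Then either $\psi$ is a vertical cylinder over a closed immersed stable CMC hypersurface of $M$, or the following statements hold.
\begin{enumerate}
\item[(i)] The interior of $\Sigma$ is locally a vertical graph, and the lowest Dirichlet eigenvalue of $L$ is $0$.
\item[(ii)] If $M$ is simply connected and $\psi$ embeds each component of $\partial\Sigma$, then $F$ is injective on $\Sigma$. Thus $\psi(\Sigma)$ is a vertical graph over a domain of $M$.
\item[(iii)] If, in the situation of {\rm(ii)}, $M$ is $\R^n$, $\Hy^n$ or $\Sp^n_+$, then $\psi(\Sigma)$ is invariant under the rotations about an axis $\{p\}\times\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $v\equiv0$, then $\partial_t$ is tangent to $\Sigma$, and its flow identifies $\Sigma$ with the cylinder over $\{t=0\}$. The base is stable, as one sees by testing with functions independent of $t$. Assume from now on that $v\not\equiv0$.

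\medskip
\noindent\emph{Proof of} (i). Let $\lambda$ be the lowest Dirichlet eigenvalue and $\varphi$ its positive eigenfunction. By \eqref{eq:v}, we have $\lambda\le0$ and $\I(v,v)=\I(v,\varphi)=0$.

Suppose $\lambda<0$, and choose $c$ so that $v-c\varphi\in\F$. Stability gives
\[
0\le\I(v-c\varphi,v-c\varphi)=c^2\lambda\int_\Sigma\varphi^2 ,
\]
so $c=0$ and $v\in\F$. Since $\I$ is nonnegative on $\F$ and $\I(v,v)=0$, the Cauchy--Schwarz inequality shows that $\I(v,\cdot)$ vanishes on $\F$. It therefore vanishes on all of $H^1(\Sigma)=\F\oplus\R\varphi$. Attach an exterior collar to $\Sigma$ and extend the metric and the potential of $L$ smoothly to it. What we have just proved says that $v$, extended by zero, is a weak solution of $Lv=0$. By (B), $v\equiv0$, a contradiction.

Hence $\lambda=0$. By (A), $v$ is a nonzero multiple of $\varphi$, and so has no interior zero.

\medskip
\noindent\emph{Proof of} (ii). We use only that $F$ is a local diffeomorphism on $\inte\Sigma$ and embeds each boundary component $\Gamma_i$. Fix a collar of $\partial\Sigma$ and remove its part of width $\varepsilon$. This leaves a compact connected manifold $\Sigma^\varepsilon\subset\inte\Sigma$ with boundary components $\Gamma_i^\varepsilon$. For small $\varepsilon$, by (C), $F$ embeds each $\Gamma_i^\varepsilon$, and $F(\Gamma_i^\varepsilon)$ divides $M$ into two closed regions. As $dF$ is invertible along the connected set $\Gamma_i^\varepsilon$, it sends the inward conormal of $\Sigma^\varepsilon$ always into the same one of these. Call the other one $D_i$.

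Glue a separate copy of each $D_i$ to $\Sigma^\varepsilon$ along $\Gamma_i^\varepsilon$ by means of $F$, and extend $F$ by the inclusions $D_i\subset M$. The result is a proper local homeomorphism from a connected manifold to $M$. It is a covering, hence a homeomorphism. So $F$ is injective on $\Sigma^\varepsilon$, and $M$ is the disjoint union of $F(\inte\Sigma^\varepsilon)$ and the $D_i$. Letting $\varepsilon\to0$, we see that $F$ is injective on $\inte\Sigma$.

Consequently the open strip between $\Gamma_i$ and $\Gamma_i^\varepsilon$ is mapped into $\bigcup_jD_j$. Its image is connected and accumulates on $\partial D_i$, so it lies in $D_i$. By continuity, $F(\Gamma_i)\subset D_i$. The sets $F(\Gamma_i)$ are thus disjoint from one another, and from $F(\inte\Sigma^\varepsilon)$ for every small $\varepsilon$. Therefore $F$ is injective on $\Sigma$.

\medskip
\noindent\emph{Proof of} (iii). Realize $M$ in $\{x_0>0\}\subset\R\times\R^n$ as the hyperplane $x_0=1$, the hyperboloid or the hemisphere, so that its reflections are linear maps. (For the hemisphere they act on the whole sphere.) The cone over $M$ is open and convex, so $\int_\Sigma F$ is a positive multiple of a point $p\in M$. Every reflection of $M$ that preserves $\psi(\Sigma)$ fixes $p$.

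By (ii) and orthogonality, $\psi(\Sigma)$ and its mirror image under $t\mapsto-t$ form a closed connected embedded $C^2$ CMC hypersurface $S$ of $M\times(\R/2l\mathbb Z)$. This space has the homotopy type of a circle and $n\ge2$, so $S$ bounds a compact region $W$.

Given a unit vector $e\in\R^n$, put $\xi(x_0,x)=\langle e,x\rangle/x_0$. The level sets $P_s=\{\xi=s\}$ foliate $M$ by totally geodesic hyperplanes. Let $r_s$ be the reflection in $P_s$, acting trivially on the circle. Decrease $s$ from $\max_W\xi$. The reflected cap $r_s(W\cap\{\xi>s\})$ remains in $W$ until the first value of $s$ at which either $r_s(S\cap\{\xi>s\})$ touches $S$, or $S$ is orthogonal to $\{\xi=s\}$ at some point. This happens before $s$ reaches $\min_W\xi$, because the reflected cap has then left $W$. At the contact point, the inner normals of $S$ and $r_s(S)$ agree. By the interior or the boundary case of (D), these two hypersurfaces share an open piece. Being closed, connected and analytic, they are equal.

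It follows that $p\in P_s$. As $e$ is arbitrary, the reflection in every totally geodesic hyperplane through $p$ preserves $\psi(\Sigma)$. These reflections generate the full isotropy group of $p$.
\end{proof}

\begin{remark}
We did not assume that $\Sigma$ meets both sides of the slab. The theorem therefore also covers compact stable hypersurfaces with free boundary in $M\times[0,\infty)$.
\end{remark}

\section{The width of the slab under positive Ricci curvature}\label{sec:width}

Applying the maximum principle to a combination of $v$ and the height is a standard way to estimate CMC graphs; see, for instance, \cite{Kor,Ma}. Here we compare $v$ with a cosine of the height.

\begin{theorem}\label{thm:width}
Assume $\Ric_M\ge\kappa>0$. If a stable free boundary CMC immersion in $M\times[0,l]$ meets both sides of the slab, then
\[
l\le\frac\pi2\sqrt{\frac{n+3}{\kappa}} .
\]
\end{theorem}

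\begin{proof}
For a cylinder over $\Gamma$, constant functions show that $\lambda_1(\Gamma)\le-\kappa$. Theorem \ref{thm:cyl} then gives the better bound $l\le\pi/\sqrt\kappa$.

Otherwise, by Theorem \ref{thm:main}, we may choose $N$ so that $v>0$ in $\inte\Sigma$. Let $A=-DN$ be the shape operator, so that $\operatorname{tr}A=nH$. We have
\begin{equation}\label{eq:id}
|\nabla t|^2=1-v^2,\quad \nabla v=-A\nabla t,\quad \Delta t=nHv,\quad \Ric(N)\ge\kappa(1-v^2).
\end{equation}
Set $\omega=2\sqrt{\kappa/(n+3)}$ and suppose that $l>\pi/\omega$. By Sard's theorem, $t$ has a regular value $m$ such that $[m-\frac{\pi}{2\omega},m+\frac\pi{2\omega}]\subset(0,l)$. The function $v/\cos(\omega(t-m))$ tends to $+\infty$ at the frontier of the open set $\{|t-m|<\frac\pi{2\omega}\}$. It therefore attains a minimum $c>0$ at some point $q$ of that set. The level $\{t=m\}$ is nonempty and $v<1$ on it, so $c<1$.

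Put $G(t)=c\cos(\omega(t-m))$. Then $v-G(t)$ has a local minimum equal to $0$ at $q$, and we compute at this point. Since $v\le c<1$, we have $\nabla t\ne0$. The equality $\nabla v=G'\nabla t$ thus shows that $k_1=-G'$ is a principal curvature, and
\[
k_1^2=\omega^2(c^2-v^2)<\omega^2(1-v^2).
\]
Let $k_2,\dots,k_n$ be the remaining principal curvatures. By \eqref{eq:v} and \eqref{eq:id}, the inequality $\Delta v\ge\Delta (G(t))$ reads
\[
-\big(|\sigma|^2+\Ric(N)\big)v\ge-\omega^2(1-v^2)v-nHk_1v .
\]
Dividing by $v$, we obtain
\begin{align*}
(\omega^2-\kappa)(1-v^2)&\ge|\sigma|^2-nHk_1=\sum_{j=2}^nk_j(k_j-k_1)\\
&\ge-\frac{n-1}4\,k_1^2>-\frac{n-1}4\,\omega^2(1-v^2).
\end{align*}
Hence $(n+3)\omega^2>4\kappa$, contrary to the choice of $\omega$.
\end{proof}

\end{document}
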